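\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
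\newcommand{\cA}{\mathcal{A}}

\title{Global Generation of Stable Sheaves on K3 Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give an algorithm that decides, from the Picard lattice and the Mukai vector, whether the general stable sheaf of positive rank on a complex projective K3 surface is globally generated. We classify the possible base loci, and we determine which globally generated general bundles are ample. We also extend Saint-Donat's theorem on projective models to spherical bundles of any rank: if such a bundle is globally generated and has ample determinant, then it embeds the surface in a Grassmannian unless it comes from a double cover of a rational surface.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A globally generated vector bundle maps a variety to a Grassmannian. For line bundles on K3 surfaces, these maps are understood through the work of Saint-Donat \cite{SD74}. Base point freeness can be read off from the Picard lattice. The base locus of a complete linear system is a union of $(-2)$-curves. A free system of positive square is an embedding away from $(-2)$-curves, unless it is hyperelliptic.

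In higher rank, globally generated bundles on K3 surfaces underlie Lazarsfeld's proof of the Petri theorem \cite{Laz86} and the Mukai models; see \cite{BKM24, Men26} for recent developments. Global generation and ampleness of general stable bundles on minimal rational surfaces are studied in \cite{CH20, HK22}. On K3 surfaces, the best general results we know are those of Coskun, Nuer and Yoshioka \cite{CNY21}. They give sufficient conditions for global generation when the Picard rank is one and the higher cohomology vanishes, and they ask which general stable sheaves are ample. Liu \cite{Liu22} computes the number of sections of every stable spherical bundle, in any Picard rank. That number does not tell us what the sections generate: a spherical bundle with no higher cohomology can have far more sections than its rank and be generated at no point (Example \ref{ex:nowhere}).

In this paper we solve the global generation problem with no restriction on the Picard group or on the higher cohomology, and we prove higher rank versions of Saint-Donat's other two results.

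\subsection{Main Theorem}

Let $X$ be a projective K3 surface over $\CC$. Let $v=(r,D,a)$ be a Mukai vector with $r>0$, and let $H$ be a generic polarization such that the moduli space $M_H(v)$ of Gieseker stable sheaves is non-empty. We assume $D\cdot H>0$, since otherwise a stable sheaf other than $\OO_X$ has no sections. Write $\dim M_H(v)=v^2+2=2n$. For a sheaf $E$, let $K_E$ and $Q_E$ be the kernel and the cokernel of
$$\mathrm{H}^0(E)\otimes \OO_X\longrightarrow E .$$

\begin{theorem}\label{main}
Algorithm \ref{alg:main} computes the Mukai vector of $Q_E$ for a general $E\in M_H(v)$. Its input is the lattice $\Pic(X)$, the class $H$ and the vector $v$. In particular, it decides whether $E$ is globally generated, and whether $E$ is generated at a general point of $X$.
\end{theorem}

\begin{corollary}
Let $\Pic(X)\cong\Pic(X')$ be an isometry taking $(H,v)$ to $(H',v')$, with $H'$ ample. Then the general sheaf in $M_H(v)$ is globally generated if and only if the general sheaf in $M_{H'}(v')$ is.
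\end{corollary}

The \emph{base locus} of $E$ is the support of $Q_E$. There are very few possibilities for it.

\begin{theorem}[Base loci]\label{base}
The base locus of a general $E\in M_H(v)$ is either $X$ or $\Gamma\cup B_E$. Here $\Gamma$ is a possibly empty union of $(-2)$-curves that does not depend on $E$, and $B_E$ is one of the following:
\begin{enumerate}
\item the empty set;
\item $n$ distinct points;
\item $n$ distinct fibers of an elliptic fibration;
\item a smooth curve of genus $n\geq 2$.
\end{enumerate}
The map $E\mapsto B_E$ dominates $\mathrm{Sym}^nX$ in case (2), and it dominates the complete linear system $|B_E|$ in cases (3) and (4).
\end{theorem}

The next theorem answers the question on ampleness in \cite{CNY21} for globally generated bundles. The numbers $\mathrm h^1$ that occur in it are found in the course of Algorithm \ref{alg:main}.

\begin{theorem}[Ampleness]\label{ample}
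Suppose that the general $E\in M_H(v)$ is locally free and globally generated. Then $E$ is ample if and only if every irreducible curve $C$ with $C\cdot H\leq D\cdot H$ satisfies
$$\mathrm h^1(E(C))=0\qquad\text{or}\qquad \mathrm h^1(E)-\mathrm h^1(E(C))\geq \tfrac12C^2+1.$$
\end{theorem}

For a globally generated bundle $E$ of rank $r$, let $\varphi_E:X\to\Gr$ be the map to the Grassmannian of $r$-dimensional quotients of $\mathrm H^0(E)$. Saint-Donat's dichotomy holds for all spherical bundles, stable or not.

\begin{theorem}[Projective models]\label{SD}
Let $E$ be a globally generated spherical bundle with $v(E)=v=(r,D,a)$ and $D^2>0$. Let $U\subset X$ be the complement of the $(-2)$-curves orthogonal to $D$. Exactly one of the following holds.
\begin{enumerate}
\item $\varphi_E$ maps $U$ isomorphically onto an open subset of $\varphi_E(X)$.
\item $\varphi_E=\psi\circ\pi$, where $\pi:X\to Y$ is a double cover of a smooth rational surface, and $\psi$ maps $\pi(U)$ isomorphically onto an open subset of $\varphi_E(X)$. The bundle $E$ is the pullback of an exceptional bundle on $Y$.
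\end{enumerate}
If $E$ is slope stable, then (1) holds if and only if the general stable sheaf with Mukai vector $rv-(0,0,1)$ is globally generated. Hence Algorithm \ref{alg:main} decides between the two cases.
\end{theorem}

A K3 surface of Picard rank one and degree at least four has no involutions, so we obtain the following.

\begin{corollary}
If $\Pic(X)=\mathbb ZH$ and $H^2\geq 4$, then $\varphi_E$ is a closed embedding for every globally generated spherical bundle $E\neq\OO_X$.
\end{corollary}

When the bundle has moduli, the hyperelliptic case disappears.

\begin{theorem}[Birationality]\label{birational}
Suppose that $v^2\geq0$ and that the general $E\in M_H(v)$ is locally free and globally generated. Then $\varphi_E$ is birational onto its image.
\end{theorem}

In Theorem \ref{birational} the map need not be an embedding (Example \ref{ex:nodes}), and we do not classify when it is. We also do not treat ample bundles that are not globally generated. The algorithm is a finite procedure rather than a closed formula, and one of its steps uses elimination theory, as does the algorithm of \cite{Liu22}.

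\subsection{Idea of the Proofs}

The spherical twist of $E$ by $\OO_X$ has two cohomology sheaves, and they determine $K_E$ and $Q_E$. This twist was used to study global generation in \cite{CNY21}, building on \cite{MYY14}. We compute the Mukai vectors of the two sheaves by following a Harder-Narasimhan filtration along a path of stability conditions. This strategy, and its division into a global and a local reduction, come from \cite{Liu22}, where the objects are rigid.

Our substitute for rigidity is the notion of a \emph{versal} object (Section \ref{sec:versal}). Following Mumford \cite{Mum68} and Mukai \cite{Muk84}, we attach to every complex $G$ a two-form. It is additive in exact triangles and has rank at most $\ext^1(G,G)$. This bound is an infinitesimal counterpart of the results on second Chern classes in \cite{OG13, Voi15, SYZ20}. We call $G$ versal when the bound is attained. For versal objects Mukai's Lemma becomes an equality, so versality passes to Harder-Narasimhan factors. Each wall crossing then becomes a finite problem about modules over a preprojective algebra (Sections \ref{sec:global} and \ref{sec:local}). The first totally semistable wall was analyzed in \cite{BM14a}; we need all the later walls as well.

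Theorem \ref{base} uses the fact that $M_H(v)$ has only one holomorphic two-form, so that a single canonical piece of the twist carries all the moduli of $E$ (Section \ref{sec:base}). For Theorem \ref{SD}, we realize the fibers of $\varphi_E$ as base loci of semirigid sheaves and apply Mukai's Lemma in the manner of \cite{HMS08}. Theorem \ref{birational} comes from comparing two Petri maps (Section \ref{sec:maps}).

\section{Preliminaries}

In this section we fix notation and state the results that we use.

\subsection{Mukai Vectors and Moduli of Sheaves}

The Mukai vector of $G\in\mathcal D^b(X)$ is $v(G)=(r,c_1,r+\mathrm{ch}_2)\in\Lambda=\mathbb Z\oplus\Pic(X)\oplus\mathbb Z$. The pairing $\langle(r,D,a),(r',D',a')\rangle=D\cdot D'-ra'-r'a$ equals $-\chi$. If $G$ lies in the heart of a bounded t-structure, Serre duality gives
\begin{equation}\label{RR}
\ext^1(G,G)=v(G)^2+2\hom(G,G).
\end{equation}
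An object is \emph{rigid} if $\Ext^1(G,G)=0$.

Generic polarizations are meant in the sense of \cite{OG97}. For such $H$, a subsheaf of $E\in M_H(v)$ with the same slope has proportional rank and first Chern class. Hence $E$ remains stable after twisting by any line bundle.

\begin{theorem}[\cite{Muk87, OG97, Yos01, PR23}]\label{moduli}
If $H$ is generic and $M_H(v)\neq\emptyset$, then $M_H(v)$ is smooth and irreducible of dimension $v^2+2$. If $v^2\geq0$, its smooth projective models have $\mathrm h^{2,0}=1$.
\end{theorem}

\subsection{Spherical Twists}

A spherical object $S$ defines an autoequivalence $T_S$, which sends $G$ to the cone of $\mathrm{RHom}(S,G)\otimes S\to G$ \cite{ST01}. We write $T=T_{\OO_X}$. It acts on $\Lambda$ by $s(r,D,a)=(-a,D,-r)$, and $T(\OO_x)=I_x[1]$. For a sheaf $F$ with $\mathrm H^2(F)=0$, put $\widetilde Q_F=\mathcal H^0(T(F))$. There are an exact triangle and an exact sequence
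\begin{equation}\label{twist}
K_F[1]\longrightarrow T(F)\longrightarrow \widetilde Q_F,\qquad
0\longrightarrow Q_F\longrightarrow\widetilde Q_F\longrightarrow \mathrm H^1(F)\otimes\OO_X\longrightarrow0 .
\end{equation}

\subsection{Stability Conditions}

For real divisor classes $\beta,\omega$ with $\omega$ ample, let $Z_{\beta,\omega}(w)=\langle e^{\beta+i\omega},w\rangle$. Let $\cA_{\beta,\omega}$ be the tilt of $\mathrm{Coh}(X)$ at the slope $\mu_\omega=\beta\cdot\omega$. It contains the sheaves whose torsion free quotients all have slope $>\beta\cdot\omega$, and the shifts $F[1]$ of torsion free sheaves whose subsheaves all have slope $\leq\beta\cdot\omega$.

Let $\cL(X)$ be the set of $(\beta,\omega)$ such that $Z_{\beta,\omega}(\delta)\notin\mathbb R_{\leq0}$ for all $\delta$ of positive rank with $\delta^2=-2$. It contains the convex set where $\omega^2>2$, and it is preserved by $\omega\mapsto\lambda\omega$ for $\lambda\geq1$. We use the following facts from \cite{Bri08}.
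\begin{enumerate}
\item[(B1)] The pair $\sigma_{\beta,\omega}=(Z_{\beta,\omega},\cA_{\beta,\omega})$ is a stability condition that depends continuously on $(\beta,\omega)\in\cL(X)$. For a fixed object, stability is open, semistability is closed, and the mass is continuous.
\item[(B2)] (Section 9.) Fix $\sigma_0$, a phase $\phi$ and $R>0$. Let $\cP$ be the finite length category of $\sigma_0$-semistable objects of phase $\phi$. For $\sigma$ near $\sigma_0$, the $\sigma$-stable factors of every $P\in\cP$ with $|Z_0(P)|\leq R$ lie in $\cP$. For fixed $w$ and $\sigma$ near $\sigma_0$, every $\sigma$-semistable object of class $w$ is $\sigma_0$-semistable.
\item[(B3)] (Sections 10 and 11.) Let $\sigma\in\cL(X)$ and let $\Phi$ be an autoequivalence. If all $\Phi(\OO_x)$ are $\sigma$-stable of the same phase, then $\Phi^{-1}\sigma$ lies in the $\widetilde{\mathrm{GL}}{}_2^+(\mathbb R)$-orbit of a unique point of $\cL(X)$.
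\item[(B4)] (Proposition 14.2.) An object of $\cA_{0,H}$ with positive rank and degree is $\sigma_{0,tH}$-semistable for $t\gg0$ if and only if it is a Gieseker semistable sheaf.
\end{enumerate}

For non-proportional $u,w\in\Lambda$, the \emph{numerical wall} $\mathrm{Im}\,Z(u)\overline{Z(w)}=0$ is defined by a rational polynomial in $(\beta,\omega)$ of degree at most four. This polynomial is non-zero, because the $\mathrm{GL}_2^+(\mathbb R)$-orbits of the $Z_{\beta,\omega}$ fill an open subset of $\Hom(\Lambda,\CC)$. We call $\sigma\in\cL(X)$ \emph{generic} if it lies on no numerical wall. Using real algebraic numbers of large degree, one can write down generic points in any open set, and in any subinterval of a line that passes through a generic algebraic point and another algebraic point.

\begin{theorem}[{\cite[Theorem 2.15]{BM14a}, \cite{BM14b}}]\label{BM}
Let $\sigma$ be generic. The space $M_\sigma(w)$ of $\sigma$-stable objects of class $w\neq0$, with a fixed choice of phase, is non-empty if and only if $w^2>0$, or $w$ is primitive and $w^2\in\{-2,0\}$. In that case it is smooth and irreducible of dimension $w^2+2$.
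\end{theorem}

The algorithm needs an explicit starting point.

\begin{lemma}\label{gieseker}
Let $E$ be an $H$-stable sheaf with $v(E)=(r,D,a)$, $r>0$ and $d=D\cdot H>0$. Then $E$ is $\sigma_{0,tH}$-stable whenever $t^2>d(d^2+|a|+1)$.
\end{lemma}

\begin{proof}
Suppose that $E$ is strictly semistable for some such $t$. Let $(r_i,D_i,a_i)$ be the classes of its stable factors, and put $\lambda_i=D_i\cdot H/d\in(0,1)$. Equality of phases says
$$a_i-\lambda_ia=\tfrac12t^2H^2\,(r_i-\lambda_ir).$$
If $r_i>\lambda_ir$, the right side is at least $t^2/d$. In that case $r_i\geq1$, so $D_i^2-2r_ia_i\geq-2$ and the Hodge Index Theorem give $a_i\leq d^2+1$. This contradicts the bound on $t$. Since $\sum(r_i-\lambda_ir)=0$, we get $r_i=\lambda_ir$ and $a_i=\lambda_ia$ for all $i$.

Hence $E$ has a proper subobject and a quotient in $\cA_{0,H}$ whose phases equal that of $E$ for every $t$. By (B4) both are sheaves with the reduced Hilbert polynomial of $E$, which contradicts stability. So in the given interval the set of $t$ for which $E$ is stable is open and closed. It is non-empty by (B4).
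\end{proof}

\section{Versal Objects}\label{sec:versal}

In this section we define versal objects, and show that a versal object in a heart is determined by the Mukai vectors of its Harder-Narasimhan factors.

\subsection{The Two-Form of an Object}

Fix a countable algebraically closed field $k\subset\CC$ and a model $X_k$ of $X$. All line bundles, $(-2)$-curves and automorphisms of $X$ are defined over $k$. Fix an isomorphism $\mathrm H^2(\OO_{X_k})\cong k$ and put $\Omega=\Omega^1_{\CC/k}$.

Every $G\in\mathcal D^b(X)$ is the fiber of a perfect complex $\mathcal G$ on $B\times X_k$ at a $\CC$-point lying over the generic point of a smooth $k$-variety $B$. The Kodaira-Spencer map at this point is an element
$$\kappa_G\in\Ext^1(G,G)\otimes_\CC\Omega .$$
It is a component of the Atiyah class of $G$ relative to $k$, so it does not depend on the choices, and
\begin{equation}\label{natural}
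f\circ\kappa_F=\kappa_G\circ f\qquad\text{for every } f:F\to G .
\end{equation}
Define $\theta_G=\tfrac12\tr(\kappa_G\circ\kappa_G)\in\bigwedge^2\Omega$. Up to a universal sign, this is the K\"unneth component of $\mathrm{ch}_2(\mathcal G)\in\mathrm H^2(B\times X_k,\Omega^2)$ in $\mathrm H^0(\Omega^2_B)\otimes\mathrm H^2(\OO_{X_k})$; see \cite[Chapter 10]{HL10} and \cite{BF03}. In particular, $\theta_G$ is additive in exact triangles.

Let $W_G\subset\Omega$ be the smallest subspace with $\theta_G\in\bigwedge^2W_G$, so that $\dim W_G$ is the rank of $\theta_G$. The trace pairing on $\Ext^1(G,G)$ is symplectic, and $\theta_G$ is, up to sign, the image of the corresponding non-degenerate bivector under
\begin{equation}\label{KS}
\Ext^1(G,G)\longrightarrow\Omega,\qquad \eta\longmapsto\tr(\kappa_G\circ\eta).
\end{equation}
Hence $\dim W_G\leq\ext^1(G,G)$, with equality if and only if \eqref{KS} is injective.

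\begin{definition}
An object $G$ is \emph{versal} if $\dim W_G=\ext^1(G,G)$. Versal objects $G_1,\dots,G_l$ are \emph{independent} if the sum of the $W_{G_i}$ is direct.
\end{definition}

Rigid objects are versal and have $\theta=0$. Spherical twists therefore preserve $\theta$, and so they preserve versality. Dualizing and twisting by line bundles also preserve versality.

The group $\Aut(\CC/k)$ acts on $\mathcal D^b(X)$, and we call objects in one orbit \emph{conjugate}. The action preserves versality, Mukai vectors and every $\sigma_{\beta,\omega}$. Since stability is open in families \cite{Tod08}, the spaces $M_H(v)$ and $M_\sigma(w)$ are defined over $k$. For a point $G$ of such a space, \eqref{KS} is the pullback of differentials along $\mathrm{Spec}\,\CC\to M_k$. Thus $G$ is versal exactly when it lies over the generic point of $M_k$. Likewise, a tuple of stable objects is versal and independent exactly when it lies over the generic point of the product of the moduli spaces. Any two such tuples with the same classes and phases are conjugate.

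The assertions of the introduction about a general sheaf spread out from the generic point. So it suffices to prove them for a versal $E\in M_H(v)$.

\subsection{Equality in Mukai's Lemma}

The inequality in the next lemma is Mukai's \cite{Muk87, HMS08}.

\begin{lemma}\label{mukai}
Let $A\to G\to C$ be an exact triangle with $\Hom(A,C)=0$. Then
$$\ext^1(A,A)+\ext^1(C,C)\leq\ext^1(G,G).$$
If $G$ is versal, then equality holds, $A$ and $C$ are versal, and $W_G=W_A\oplus W_C$.
\end{lemma}

\begin{proof}
Consider the triples of degree one endomorphisms of $A$, $G$, $C$ that commute with $A\to G$ and $G\to C$. Since $\Hom(A,C)=0$, such a triple is determined by its middle term. Since $\Ext^2(C,A)=\Hom(A,C)^*=0$, any two outer terms can be completed to a triple. This proves the inequality.

By additivity, $W_G\subset W_A+W_C$. If $G$ is versal, then
$$\ext^1(G,G)=\dim W_G\leq\dim W_A+\dim W_C\leq\ext^1(A,A)+\ext^1(C,C),$$
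so all of these inequalities are equalities.
\end{proof}

In particular, the Harder-Narasimhan factors of a versal object, for any stability condition, are versal and independent.

\begin{lemma}\label{extension}
Let $A,C$ be objects of a heart with $\Hom(A,C)=0$. Then any two versal extensions of $C$ by $A$ are isomorphic.
\end{lemma}

\begin{proof}
Let $G$ be a versal extension with class $e$. There is an exact sequence
$$0\longrightarrow\Hom(C,A)\longrightarrow\End G\longrightarrow\End A\oplus\End C\longrightarrow\Ext^1(C,A),$$
whose last map is the differential at $e$ of the action of $\Aut A\times\Aut C$. Expanding $\chi(G,G)$ and using the equality in Lemma \ref{mukai}, we find
$$\hom(G,G)=\hom(A,A)+\hom(C,C)+\hom(C,A)-\ext^1(C,A).$$
So the last map is surjective and the orbit of $e$ is open. There is at most one open orbit.
\end{proof}

\begin{lemma}\label{JH}
Let $\cP$ be the category of semistable objects of a fixed phase, or the category of sheaves of finite length. Let $P\in\cP$ be versal, with Jordan-H\"older factors $F_1,\dots,F_l$ listed with multiplicity. Then each $F_i$ is versal and $W_P=\bigoplus W_{F_i}$. In particular, the factors that are not spherical are pairwise non-isomorphic, and
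$$\ext^1(P,P)=\sum_i\big(v(F_i)^2+2\big).$$
\end{lemma}

\begin{proof}
Choose a simple subobject $F\subset P$, and let $A\subset P$ be the largest subobject all of whose factors are isomorphic to $F$. Then $\Hom(A,P/A)=0$. By Lemma \ref{mukai} and induction on the length, we may assume $P=A$. Then $\theta_P=l\theta_F$, so $W_P=W_F$. This proves the lemma if $F$ is spherical or $l=1$. In the remaining case $v(F)^2\geq0$, and $P\to F\to P$ is a non-scalar endomorphism. Then \eqref{RR} gives $\ext^1(P,P)\geq v(F)^2+4>\dim W_F$, a contradiction.
\end{proof}

The \emph{$\sigma$-type} of an object is the list of the Mukai vectors and phases of its $\sigma$-Harder-Narasimhan factors.

\begin{proposition}\label{conjugate}
Let $\sigma$ be generic. Let $P,P'$ be versal objects of the same $\sigma$-type, whose phases lie in an interval $(\phi,\phi+1]$. Then $P$ and $P'$ are conjugate.
\end{proposition}

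\begin{proof}
Consider a Harder-Narasimhan factor of class $mw$ with $w$ primitive. The classes of its stable factors are multiples of $w$. We use Theorem \ref{BM} and Lemma \ref{JH}.

If $w^2=-2$, the factor is $S^{\oplus m}$ for the unique stable object $S$ of class $w$. If $w^2=0$, it has $m$ distinct stable factors of class $w$. There are no extensions between them, so it is their direct sum. If $w^2>0$ and the stable factors have classes $m_1w,\dots,m_lw$, then
$$m^2w^2+2\leq\sum(m_i^2w^2+2).$$
Since $w^2\geq2$ and $m^2-\sum m_i^2\geq l(l-1)$, this forces $l=1$.

Hence the type determines the classes of the stable factors, and each Harder-Narasimhan factor is the direct sum of its stable factors. The stable factors are versal and independent. After conjugating $P'$, we may therefore assume that $P$ and $P'$ have isomorphic Harder-Narasimhan factors. Now apply Lemma \ref{extension} and induct on the number of factors.
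\end{proof}

\section{Global Reduction}\label{sec:global}

In this section we prove Theorem \ref{main}, assuming the following result. Its proof occupies Section \ref{sec:local}.

\begin{proposition}[Local reduction]\label{local}
Let $\sigma_t$ be a polygonal path in $\cL(X)$ with real algebraic vertices, such that every edge has a generic endpoint. Let $P$ be a versal $\sigma_{t_0}$-semistable object, where $t_0$ is algebraic. Then the $\sigma_t$-type of $P$ for $t$ slightly larger than $t_0$ can be computed from its $\sigma_t$-type for $t$ slightly smaller than $t_0$, using only $\Lambda$ and the central charges.
\end{proposition}

\subsection{Following a Path}

Fix such a path $\sigma_t$, $0\leq t\leq1$. The real and imaginary parts of $e^{\beta+i\omega}$ are orthogonal vectors of square $\omega^2$, and their orthogonal complement is negative definite. So the quadratic form $2|Z_t(w)|^2/\omega_t^2-w^2$ is positive definite for every $t$. It follows that for each $R$ the set
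\begin{equation}\label{finite}
\{w\in\Lambda:\ w^2\geq-2\text{ and }|Z_t(w)|\leq R\text{ for some }t\}
\end{equation}
is finite and can be listed.

Given classes $u_1,\dots,u_l$, call $t$ \emph{critical} if $\sigma_t$ is a vertex, or lies on the numerical wall of two of the $u_i$, or lies on the numerical wall of some $u_i$ and a class $w$ with $w^2\geq-2$ and $|Z_t(w)|\leq|Z_t(u_i)|$. No edge is contained in a numerical wall. So there are finitely many critical values, and they are computable algebraic numbers.

\begin{algorithm}[Global reduction]\label{alg:global}
Let $G$ be a versal object whose $\sigma_t$-type is known for small $t>0$.
\begin{enumerate}
\item Find the next critical value $t_0$ for the classes in the current type, and continue the phases up to $t_0$.
\item Group together the factors that have the same phase at $t_0$. Summing each group gives the $\sigma_{t_0}$-type of $G$. If $t_0=1$, stop.
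\item Apply Proposition \ref{local} to each group and concatenate the results. This is the new type. Return to (1).
\end{enumerate}
\end{algorithm}

\begin{proposition}
Algorithm \ref{alg:global} terminates and computes the $\sigma_1$-type of $G$.
\end{proposition}

\begin{proof}
Before the next critical value, the stable factors of each Harder-Narasimhan factor have proportional classes. By (B1) the Harder-Narasimhan factors remain semistable, and their phases do not cross. At $t_0$ they are still semistable, so the groups in step (2) form the $\sigma_{t_0}$-Harder-Narasimhan factors of $G$. These are versal by Lemma \ref{mukai}, so Proposition \ref{local} applies to them. Their phases are distinct, so just after $t_0$ the concatenation of their filtrations is the Harder-Narasimhan filtration of $G$.

The mass of $G$ is bounded along the path. Hence all stable factors of $G$ have classes in one set of the form \eqref{finite}, and their number is bounded. So only finitely many classes $u_i$, and finitely many critical values, ever occur.
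\end{proof}

\subsection{The Evaluation Map}

Lemma \ref{gieseker}, applied to $I_x(H)$, gives an explicit $t$ such that all ideal sheaves $I_x$ are $\sigma_{-H,tH}$-stable. Move from this point toward a generic point, and stop before the first critical value for the class $v(I_x)$. We obtain a generic algebraic point $\sigma'=\sigma_{\beta',\omega'}$, with $\omega'^2>2$, at which all $I_x$ are stable of the same phase $\phi'$.

Put $z=\beta'+i\omega'$. Then
$$s(e^z)=-\frac{z^2}{2}\,e^{-2z/z^2}.$$
Let $\beta''+i\omega''=-2z/z^2$. Since $T(\OO_x)=I_x[1]$, (B3) shows that $\sigma''=\sigma_{\beta'',\omega''}$ lies in $\cL(X)$, and that $T$ takes $\sigma''$-semistable objects of phase $\phi$ to $\sigma'$-semistable objects of phase $\phi+\phi'$. The point $\sigma''$ is generic.

\begin{algorithm}\label{alg:main}
Let $E$ be a versal $H$-stable sheaf with $v(E)=(r,D,a)$, $r>0$ and $d=D\cdot H>0$.
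\begin{enumerate}
\item Choose $t$ as in Lemma \ref{gieseker}, so that $E$ is $\sigma_{0,tH}$-stable. Choose $\lambda>1$ such that $\lambda^2\omega''^2>2$ and $\sigma_{\beta'',\lambda\omega''}$ is generic.
\item Run Algorithm \ref{alg:global} for $E$ along the path with vertices $\sigma_{0,tH}$, $\sigma_{\beta'',\lambda\omega''}$, $\sigma''$.
\item Apply $s$ to the classes and add $\phi'$ to the phases. This gives the $\sigma'$-type of the versal object $T(E)$.
\item Run Algorithm \ref{alg:global} for $T(E)$ from $\sigma'$ to $\sigma_{-dH,2H}$. Let $q$ be the sum of the classes with phase in $(0,1]$.
\item Run Algorithm \ref{alg:global} for $T(E)$ from $\sigma'$ to $\sigma_{0,2H}$. Let $q_0$ be the sum of the classes with phase $\leq0$.
\end{enumerate}
Then $v(Q_E)=q-q_0$ and $q_0=\mathrm h^1(E)\cdot(1,0,1)$.
\end{algorithm}

\begin{proof}[Proof of Theorem \ref{main}]
It remains to justify the last line of the algorithm. We use \eqref{twist}. Every subsheaf of $K_E\subset\mathrm H^0(E)\otimes\OO_X$ has degree $\leq0$. The image of the evaluation map has degree $\leq d$ by stability, so $\deg K_E\geq-d$. Hence every quotient of $K_E$ has degree $\geq-d$. The torsion free quotients of $Q_E$ have positive degree, and those of $\widetilde Q_E$ have non-negative degree. Therefore $K_E$ and $\widetilde Q_E$ both lie in $\cA_{-dH,2H}$, and $q=v(\widetilde Q_E)$.

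At $\sigma_{0,2H}$, the objects $K_E[1]$ and $Q_E$ lie in the heart, while $\OO_X$ is semistable of phase $0$. Hence $q_0=v(\mathrm H^1(E)\otimes\OO_X)$, and $v(Q_E)=q-q_0$.

The sheaf $E$ is globally generated if and only if $v(Q_E)=0$, and it is generated at a general point if and only if $v(Q_E)$ has rank zero. The ample cone is the chamber of the $(-2)$-classes that contains $H$, so every step uses only $\Pic(X)$, $H$ and $v$.
\end{proof}

\section{Local Reduction}\label{sec:local}

In this section we prove Proposition \ref{local}. Write $\sigma_0$ for $\sigma_{t_0}$, and let $u=v(P)$. Let $\cP$ be the category of $\sigma_0$-semistable objects with the phase of $P$. Put
$$\Sigma=\{w\in\Lambda:\ w^2\geq-2,\ Z_0(w)\in(0,1]\cdot Z_0(u)\}.$$
This set is finite, and so is the set $\Sigma'$ of sums of its elements with $|Z_0|\leq|Z_0(u)|$.

Choose generic points $\sigma_+$ and $\sigma_-$ of the path, just before and just after $t_0$, so close to $\sigma_0$ that (B2) applies with $R=|Z_0(u)|$ and to all classes in $\Sigma'$. For objects of $\cP$ with class in $\Sigma'$, stability and Harder-Narasimhan filtrations for $\sigma_\pm$ are then those defined by $Z_\pm$ on the abelian category $\cP$. They depend only on the order of the $Z_\pm$-phases on $\Sigma'$. This order is given by the signs of finitely many polynomials on either side of $t_0$.

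\subsection{Configurations}

Call $w\in\Sigma$ a \emph{simple class} if it is the class of a simple object of $\cP$. Simple objects of $\cP$ are $\sigma_+$-stable, and they form an open subset of $M_{\sigma_+}(w)$ defined over $k$. By Theorem \ref{BM},
\begin{equation}\label{simple}
\text{if $w$ is a simple class, then every versal point of $M_{\sigma_+}(w)$ is simple in $\cP$.}
\end{equation}

\begin{definition}\label{config}
A \emph{configuration} of class $w\in\Sigma'$ consists of the following data.
\begin{enumerate}
\item Simple classes $w_1,\dots,w_l$ and integers $m_i>0$ with $w=\sum m_iw_i$. The spherical $w_i$ are distinct, and $m_i=1$ whenever $w_i^2\geq0$.
\item A nilpotent module $M$ of dimension vector $(m_i)$ over the preprojective algebra of the graph with no loops and with $\langle w_i,w_j\rangle$ edges between $i\neq j$, such that
$$w^2+2\dim\End M=\sum_i(w_i^2+2).$$
\end{enumerate}
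A subquotient of $M$ with dimension vector $(m_i')$ has \emph{class} $\sum m_i'w_i$. In this way $Z_+$ and $Z_-$ define stability and Harder-Narasimhan filtrations for $M$.
\end{definition}

Filtrations of this kind are studied in \cite{BKT14}. We will only need their existence.

\begin{lemma}\label{realize}
Every versal object of $\cP$ with class in $\Sigma'$ has an associated configuration, and every configuration arises in this way. The subobjects in $\cP$ correspond to the submodules of $M$, compatibly with inclusions and classes.
\end{lemma}

\begin{proof}
Let $F_1,\dots,F_l$ be pairwise non-isomorphic simple objects of $\cP$, with classes $w_i$. The dg category on these objects is formal \cite[Theorem 1.2]{Dav21}; see also \cite{BZ19}. Hence their iterated extensions are described by twisted complexes over their Ext algebra. These are vector spaces $V_i$ together with a nilpotent solution
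$$x\in\bigoplus_{i,j}\Hom(V_i,V_j)\otimes\Ext^1(F_i,F_j)$$
of $x\circ x=0$. By Serre duality, this equation is the preprojective relation. So the Serre subcategory of $\cP$ generated by the $F_i$ is equivalent to the category of nilpotent modules over the preprojective algebra of the graph with $\langle w_i,w_j\rangle$ edges between $i\neq j$ and $(w_i^2+2)/2$ loops at $i$. If $\dim V_i=1$, the loops at $i$ act by zero.

Given a versal object, take the $F_i$ to be its distinct Jordan-H\"older factors. By Lemma \ref{JH} and \eqref{RR}, the corresponding module is a configuration.

Conversely, given a configuration, choose independent versal points $F_i\in M_{\sigma_+}(w_i)$. They are pairwise non-isomorphic, and they are simple by \eqref{simple}. The module $M$ defines an object $P'\in\cP$. The form $\theta_{P'}=\sum m_i\theta_{F_i}$ has rank $\sum(w_i^2+2)$, which equals $\ext^1(P',P')$ by \eqref{RR}. So $P'$ is versal.
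\end{proof}

\begin{lemma}\label{recursion}
A class $w\in\Sigma$ is simple if and only if both of the following hold:
\begin{enumerate}
\item $w$ is primitive or $w^2>0$;
\item there is no configuration of class $w$ with $\sum m_i\geq2$ whose module is $Z_+$-stable.
\end{enumerate}
\end{lemma}

\begin{proof}
Condition (1) says that $M_{\sigma_+}(w)\neq\emptyset$. By Lemma \ref{realize}, condition (2) says that every versal point of $M_{\sigma_+}(w)$ is simple in $\cP$. Now use \eqref{simple}.
\end{proof}

\subsection{Local Reduction}

For a given class there are finitely many choices of the data in Definition \ref{config}(1). For each choice, a module is a tuple of matrices. The preprojective relation, nilpotency, the value of $\dim\End M$, stability, and having prescribed Harder-Narasimhan classes for $Z_+$ and $Z_-$ are all first order conditions on the entries, with rational coefficients. So elimination theory decides whether a module with any given combination of these properties exists.

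\begin{algorithm}[Local reduction]\label{alg:local}
Suppose that the $\sigma_+$-type of $P$ is known.
\begin{enumerate}
\item Go through $\Sigma$ in order of increasing $|Z_0|$, and find the simple classes using Lemma \ref{recursion}.
\item Among the configurations of class $u$, find one whose $Z_+$-Harder-Narasimhan classes are those of $P$.
\item Return its $Z_-$-Harder-Narasimhan classes, with the phases close to that of $P$.
\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of Proposition \ref{local}]
In step (1), the test for $w$ involves only simple classes with smaller $|Z_0|$, so the recursion is well defined. The configuration in step (2) exists, since that of $P$ is one. By Lemma \ref{realize}, whichever configuration we find comes from a versal object $P'$ with the same $\sigma_+$-type as $P$. By Proposition \ref{conjugate}, $P$ and $P'$ are conjugate. So they have the same $\sigma_-$-type.
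\end{proof}

\section{Base Loci and Ampleness}\label{sec:base}

In this section we prove Theorems \ref{base} and \ref{ample}. Throughout, $E\in M_H(v)$ is versal, and $L\subset\CC$ is the function field over $k$ of $M_H(v)$, embedded by the point $E$.

\subsection{Base Loci}

Say that a sheaf $F$ \emph{descends to $L$} if $F^{\oplus\rho}$ is defined over $L$ for some $\rho>0$. The sheaf $E$ descends, because quasi-universal families exist \cite[Proposition 4.6.2]{HL10}. Hence so do $Q_E$ and its canonical subquotients.

\begin{lemma}\label{allornothing}
If a versal sheaf $F$ descends to $L$, then $\ext^1(F,F)$ is $0$ or $2n$.
\end{lemma}

\begin{proof}
Let $\overline M$ be a smooth projective model of $L$. Extend $F^{\oplus\rho}$ to a coherent sheaf on $\overline M\times X_k$. Its second Chern character shows that $\theta_F$ is a regular two-form on $\overline M$. The same holds for $\theta_E$, which has rank $2n$. By Theorem \ref{moduli}, $\theta_F$ is a multiple of $\theta_E$.
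\end{proof}

\begin{lemma}\label{isotropic}
Let $F$ be a sheaf supported on a curve that is defined over an algebraically closed field $k'\subset\CC$ of transcendence degree $m$ over $k$. Then $\dim W_F\leq2m$.
\end{lemma}

\begin{proof}
In the Grothendieck group, $F$ is a combination of sheaves $\OO_C$ and $\OO_p$, where $C$ is a component of the curve and $p$ is a point on it. We have $\theta_{\OO_C}=0$, since line bundles are rigid. The point $p$ has transcendence degree at most one over $k'$, so $\theta_{\OO_p}$ maps to zero in $\bigwedge^2\Omega^1_{\CC/k'}$. Hence $\theta_F\in\Omega^1_{k'/k}\wedge\Omega$, and such a form has rank at most $2m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{base}]
Assume that the base locus is not $X$. Then $Q_E$ is the torsion subsheaf of $\widetilde Q_E$. Let $R_0\subset Q_E$ be the largest subsheaf of finite length. Let $R_1\subset Q_E/R_0$ be the largest subsheaf whose support contains no $(-2)$-curve. The remaining quotient is supported on a union $\Gamma$ of $(-2)$-curves. Since $\Gamma$ is defined over $k$, it does not depend on $E$.

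Apply Lemma \ref{mukai} to the triangle \eqref{twist} and then to each of these subsheaves in turn. We find that $R_0$ and $R_1$ are versal and that
$$\ext^1(R_0,R_0)+\ext^1(R_1,R_1)\leq2n.$$
A non-zero torsion sheaf whose support contains no $(-2)$-curve has nef first Chern class, so it is not rigid by \eqref{RR}. By Lemma \ref{allornothing}, at most one of $R_0,R_1$ is non-zero, and that one has $\ext^1=2n$. If both are zero, we are in case (1). If $R_0\neq0$, Lemma \ref{JH} shows that $R_0$ is the structure sheaf of $n$ distinct points, which form a generic point of $X_k^n$. This is case (2).

Suppose $R_1\neq0$. Its support is irreducible over $L$. Otherwise, consider the largest subsheaf supported on one $L$-component, and the quotient by it. Both would be versal and non-rigid, and both would descend to $L$, so Lemmas \ref{mukai} and \ref{allornothing} would give $4n=2n$. Hence the support consists of $l$ conjugate irreducible curves. They have the same class $C$, with $C^2\geq0$, and the same multiplicity $e$ in $c_1(R_1)$. Let $m$ be the transcendence degree over $k$ of their field of definition. Since $\dim|C|=C^2/2+1$, Lemma \ref{isotropic} gives
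\begin{equation}\label{chain}
l^2e^2C^2+2\hom(R_1,R_1)=2n\leq2m\leq l(C^2+2).
\end{equation}

If $C^2=0$, the curves are distinct fibers of the elliptic fibration $|C|$, so $\hom(R_1,R_1)\geq l$. Then \eqref{chain} gives $l=m=n$, which is case (3). If $C^2\geq2$, then \eqref{chain} gives $l(le^2-1)\leq l-1$. So $l=e=1$ and $n=m=\dim|C|$. The curve is the generic member of $|C|$, which is smooth of genus $n$. This is case (4).
\end{proof}

\subsection{Ampleness}

We use the standard fact that a quotient bundle of $V\otimes\OO_X$ is ample if and only if the map from its projectivization to the projective space of quotients of $V$ is finite; compare \cite{Gie71, HK22}.

\begin{proof}[Proof of Theorem \ref{ample}]
Let $V=\mathrm H^0(E)$ and $K=K_E$, and consider
$$0\longrightarrow E^*\longrightarrow V^*\otimes\OO_X\longrightarrow K^*\longrightarrow0 .$$
It shows that $V^*\subset\mathrm H^0(K^*)$ has codimension $\mathrm h^1(E)$. For an irreducible curve $C$ we have $\mathrm H^0(\OO_X(-C))=\mathrm H^1(\OO_X(-C))=0$, so it also gives
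$$\mathrm h^0(K^*(-C))=\mathrm h^1(E^*(-C))=\mathrm h^1(E(C)).$$
Since $K^*$ is globally generated with determinant $D$, this number vanishes if $C\cdot H>D\cdot H$. Finitely many classes $C$ remain.

Write $\PP$ for the space of lines in a vector space, and let $Z_C$ be the image of the multiplication map
$$|C|\times\PP\,\mathrm H^0(K^*(-C))\longrightarrow\PP\,\mathrm H^0(K^*).$$
This map is finite, as it pulls $\OO(1)$ back to $\OO(1,1)$. So $Z_C$ is empty if $\mathrm h^1(E(C))=0$, and has dimension $C^2/2+\mathrm h^1(E(C))$ otherwise. The condition in the theorem says that every non-empty $Z_C$ has dimension less than $\mathrm h^1(E)$.

The fiber of $\PP(E^*)\to\PP(V^*)$ over $\xi$ is the zero locus of $\xi$ as a section of $K^*$. Hence $E$ is ample if and only if $\PP(V^*)$ misses every $Z_C$. This proves that the condition is necessary.

Conversely, assume the condition. A general subspace of $\mathrm H^0(K^*)$ of codimension $\mathrm h^1(E)$ misses every $Z_C$. It generates $K^*$, and the dual $E'$ of the kernel is stable, since these are open conditions satisfied by $V^*$. Thus $E'$ is an ample member of $M_H(v)$. Ampleness is open in families and $M_H(v)$ is irreducible, so $E$ is ample.
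\end{proof}

The classes of irreducible curves of bounded degree can be listed from $\Pic(X)$ and $H$ \cite{SD74}. So Algorithm \ref{alg:main}, applied to $E$ and to the sheaves $E(C)$, decides the condition.

\section{Maps to Grassmannians}\label{sec:maps}

In this section we prove Theorems \ref{birational} and \ref{SD}. Let $E\neq\OO_X$ be a simple, versal, globally generated bundle. It has no trivial quotient, so $\mathrm H^2(E)=0$. Write $V=\mathrm H^0(E)$, $K=K_E$ and $\varphi=\varphi_E$. For $y\in\Gr$, let $K_y\subset V$ and $E_y=V/K_y$ be the corresponding subspace and quotient, so that $T_y\Gr=\Hom(K_y,E_y)$.

\subsection{Two Petri Maps}

For objects $A$ and $F$, composition defines two maps
$$\Ext^1(A,A)\xleftarrow{\ p_A\ }\Hom(A,F)\otimes\Ext^1(F,A)\xrightarrow{\ p_F\ }\Ext^1(F,F).$$
Let $b_A$ and $b_F$ be the pullbacks of the two trace pairings. Since $\tr(efe'f')=\tr(f'efe')$, they differ by a partial transposition:
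\begin{equation}\label{transpose}
b_A(f\otimes e,f'\otimes e')=b_F(f'\otimes e,f\otimes e').
\end{equation}

\begin{lemma}\label{petri}
If $A$ is versal, then $\ker p_F\subset\ker p_A$.
\end{lemma}

\begin{proof}
By \eqref{natural}, $\tr(\kappa_A\circ p_A(t))=\tr(\kappa_F\circ p_F(t))$ for every tensor $t$. The map \eqref{KS} is injective for $A$.
\end{proof}

\begin{proposition}\label{involution}
Suppose that $\varphi$ is generically finite and not birational onto its image. Then it has degree two, and the covering involution of $X$ is anti-symplectic.
\end{proposition}

\begin{proof}
Let $y$ be a general point of $\varphi(X)$, and let $\Pi\subset\Hom(K_y,E_y)$ be the tangent plane of $\varphi(X)$ at $y$. For $p\in\varphi^{-1}(y)$, let $\gamma_p\in\bigwedge^2\Pi$ be the image of the bivector dual to the symplectic form of $X$ at $p$. It is non-zero. We claim that
\begin{equation}\label{opposite}
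\gamma_p+\gamma_q=0\qquad\text{for all }p\neq q\text{ in }\varphi^{-1}(y).
\end{equation}
Three non-zero bivectors cannot be pairwise opposite, so the claim implies that the degree is two. The covering involution is biregular because $X$ is minimal, and it is anti-symplectic by \eqref{opposite}.

To prove the claim, take $A=E^*$ and $F=I_Z$, where $Z=\{p,q\}$. Then $\Hom(A,F)=K_y$. The space $\Ext^1(F,A)^*=\mathrm H^1(E\otimes I_Z)$ contains $(E_p\oplus E_q)/V\cong E_y$. An element $\xi=(\xi_p,\xi_q)$ of $\Ext^1(F,F)=T_pX\oplus T_qX$ is the composite $I_Z\to\OO_Z\to I_Z[1]$, where the first map is differentiation along $\xi$. So for $f\in K_y$ we have, up to a fixed sign,
$$\xi\circ f=d\varphi(\xi_p)(f)-d\varphi(\xi_q)(f)\in E_y .$$
Hence $p_F$ factors through $K_y\otimes E_y^*=T^*_y\Gr$, where it is the transpose of $(d\varphi_p,-d\varphi_q)$. Its kernel there is the annihilator of $\Pi$. The trace pairing on $T_pX\oplus T_qX$ is the sum of the two symplectic forms, up to a common factor. Up to that factor, $b_F$ is therefore the form on $T^*_y\Gr$ given by $\gamma=\gamma_p+\gamma_q$.

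By \eqref{transpose}, $b_A$ is given by the partial transpose $\gamma^\tau$. It is alternating, and by Lemma \ref{petri} its kernel contains the annihilator of $\Pi$. So $\gamma^\tau\in\bigwedge^2\Pi$. If $E$ is rigid, then $b_A=0$ and hence $\gamma=0$.

Now let $E$ be non-rigid, and suppose $\gamma=\alpha_1\wedge\alpha_2\neq0$. Since $\tau$ is an involution and $\bigwedge^2\Pi$ is a line, $\gamma^\tau=\pm\gamma$. If $\gamma^\tau=-\gamma$, setting $f=f'$ shows that $\alpha_1(f)$ and $\alpha_2(f)$ are dependent for every $f$. Two independent linear maps with this property have their images in a common line. If $\gamma^\tau=\gamma$, setting $e=e'$ gives the same conclusion for the transposes of $\alpha_1$ and $\alpha_2$. As $y$ is general, one of these two alternatives holds on a dense open subset of $X$.

In the first case, let $K'\subset V\otimes\OO_X$ be the preimage of the common line over this open subset. In local coordinates $\partial_iK\subset K'$. Since $\alpha_1,\alpha_2$ are independent, we can choose a local generator $w$ of $K'$ modulo $K$, and sections $f_1,f_2$ of $K$ with $\partial_if_j\equiv\delta_{ij}w$ modulo $K$. Modulo $K'$,
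$$\partial_2w\equiv\partial_2\partial_1f_1=\partial_1\partial_2f_1\equiv0,$$
and likewise $\partial_1w\equiv0$. So $K'=V'\otimes\OO_X$ for a subspace $V'\subset V$. Since $E$ has no trivial quotient, $V'=V$ and $E$ is a line bundle. In the second case, the same argument applied to $V^*\otimes\OO_X\to K^*$ shows that $K$ is a line bundle, because $\mathrm H^0(K)=0$. In both cases $\theta_E=-\theta_K=0$. This is impossible for a non-rigid versal bundle, which proves \eqref{opposite}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{birational}]
We have $\theta_E\neq0$. If $\varphi$ is not generically finite, its Stein factorization passes through a point or through $\PP^1$. Then $E$ is a sum of line bundles and $\theta_E=0$, a contradiction. If $\varphi$ is generically finite and not birational, Proposition \ref{involution} gives an anti-symplectic involution $\iota$ with $\iota^*E\cong E$. It is defined over $k$ and acts by $-1$ on $\mathrm H^2(\OO_X)$. So $\theta_E=\theta_{\iota^*E}=-\theta_E$, again a contradiction.
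\end{proof}

\subsection{Spherical Bundles}

Now let $E$ be as in Theorem \ref{SD}. The map $\varphi$ is generically finite, and the curves that it contracts are the components of $X\setminus U$. For $x\in X$, let $F_x=\varphi^{-1}(\varphi(x))$ be the scheme theoretic fiber, and put
$$R_x=I_x/I_{F_x},\qquad N_x=\ker(E\otimes E_x^*\longrightarrow\OO_x)=T_E(\OO_x)[-1].$$

\begin{lemma}\label{fiber}
For every $x\in X$ we have $Q_{N_x}\cong R_x$, and every finite length subsheaf of $R_x$ has length at most one.
\end{lemma}

\begin{proof}
The map $V\otimes E_x^*\to\mathrm H^0(\OO_x)$ is surjective. Apply the Snake Lemma to the evaluation maps of the three terms of $0\to N_x\to E\otimes E_x^*\to\OO_x\to0$. This gives an exact sequence
$$K\otimes E_x^*\longrightarrow I_x\longrightarrow Q_{N_x}\longrightarrow0 .$$
The image of the first map is the ideal of the zero scheme of $K\to V\otimes\OO_X\to E_x\otimes\OO_X$, and this zero scheme is $F_x$.

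We have $\mathrm H^2(N_x)=0$, so \eqref{twist} applies to $G_x=T(N_x)$. This object is the image of $\OO_x$ under the autoequivalence $\Psi=T\circ T_E[-1]$, so $\ext^1(G_x,G_x)=2$. Let $R$ be the largest finite length subsheaf of $\widetilde Q_{N_x}$, which is also that of $R_x$. Two applications of the inequality in Lemma \ref{mukai} give $2\hom(R,R)=\ext^1(R,R)\leq2$. So $R$ has length at most one.
\end{proof}

The next lemma excludes isolated double points and isolated ramification points.

\begin{lemma}\label{persist}
If $\varphi$ is birational onto its image, then no $R_x$ has a non-zero subsheaf of finite length.
\end{lemma}

\begin{proof}
Suppose $\OO_q\subset R_x$. We move the point $q$ and keep the other pieces of $G_x$ fixed. By Lemma \ref{fiber}, the sheaf $P=\widetilde Q_{N_x}/\OO_q$ has no subsheaf of finite length. So $\Ext^i(P,\OO_b)=0$ for all $i\geq2$ and $b\in X$. By cohomology and base change, the class of $\widetilde Q_{N_x}$ in $\Ext^1(P,\OO_q)$ extends over an affine neighborhood $B$ of $q$. This gives a flat family of extensions
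$$0\longrightarrow\OO_b\longrightarrow\mathcal Q_b\longrightarrow P\longrightarrow0,\qquad b\in B.$$
Since $\Ext^i(\mathcal Q_b,K_{N_x})=0$ for $i\geq3$, the class of $G_x$ in $\Ext^2(\mathcal Q_q,K_{N_x})$ extends over $B$ as well. We obtain a family of complexes $\mathcal G_b$ with $\mathcal G_q=G_x$ and $\OO_b\subset\mathcal H^0(\mathcal G_b)$.

The family $\Psi^{-1}(\mathcal G_b)$ has fiber $\OO_x$ at $q$. So for $b$ near $q$ its fiber is a skyscraper sheaf $\OO_{x(b)}$, and $\OO_b\subset R_{x(b)}$. Since $\varphi$ is birational, we may choose $b$ such that $F_b$ is the reduced point $b$. Then $b\in F_{x(b)}$ forces $x(b)=b$ and $R_{x(b)}=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{SD}]
Let $q\in U$. The scheme $F_q\cap U$ is finite, and it is open and closed in $F_q$. Let $\ell$ be its length. For $x\in F_q$, the sheaf $R_x$ has a direct summand of length $\ell-1$ if $x\in U$, and of length $\ell$ if $x\notin U$.

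If $\varphi$ is birational, Lemma \ref{persist} shows that $F_q$ is the reduced point $q$ for every $q\in U$. This gives (1).

Otherwise, Proposition \ref{involution} gives an anti-symplectic involution $\iota$ with $\varphi\circ\iota=\varphi$. The quotient $\pi:X\to Y$ is flat, $Y$ is a smooth rational or Enriques surface, and $\varphi=\psi\circ\pi$. The fiber $F_q$ contains the length two scheme $\pi^{-1}(\pi(q))\subset U$, so by Lemma \ref{fiber} the two are equal. Hence the fiber of $\psi$ through $\pi(q)$ is a reduced point, and $\psi$ maps $\pi(U)$ isomorphically onto an open subset of its image.

Let $E_0$ be the pullback to $Y$ of the universal quotient bundle, so that $E=\pi^*E_0$. Since $\pi_*\OO_X=\OO_Y\oplus\omega_Y$, the two-dimensional space $\Ext^*(E,E)$ is the sum of $\Ext^*(E_0,E_0)$ and its Serre dual. So $E_0$ is exceptional. All sections of $E$ come from $E_0$, and $\mathrm H^2(E)=0$, so $\chi(E_0\otimes\omega_Y)\leq0$. If $Y$ were an Enriques surface, we would get $\chi(E)=2\chi(E_0\otimes\omega_Y)\leq0$. But $2ra=D^2+2>0$, so $\chi(E)=r+a>0$. Hence $Y$ is rational, and (2) holds.

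Finally, suppose that $E$ is slope stable. A proper saturated subsheaf of $N_x$ with the same slope has the form $N_x\cap(E\otimes W)$, where $0\neq W\subsetneq E_x^*$. It has colength one in $E\otimes W$, so its reduced Hilbert polynomial is smaller than that of $N_x$. Thus $N_x$ is Gieseker stable, with isotropic Mukai vector $w=rv-(0,0,1)$. The $N_x$ form a complete component of $M_H(w)$, hence all of it \cite[Theorem 6.1.8]{HL10}. By Lemma \ref{fiber}, the general $N_x$ is globally generated exactly when $\varphi$ is birational. Algorithm \ref{alg:main} does not require $H$ to be generic, so it applies to $w$.
\end{proof}

\section{Examples}

In this section we illustrate the theorems and their limits.

\begin{example}[The moving base loci]
Let $Z$ consist of $n$ general points. Let $C$ be a very ample curve of genus $g$. If $n=g$, the base locus of $I_Z(C)$ is the unique member of $|C|$ through $Z$. If $n=g-1$, it consists of the other $g-1$ base points of the pencil through $Z$. If $X$ has an elliptic fibration with fiber $F$ and section $\Gamma$, the base locus of $I_Z(\Gamma+nF)$ is the union of $\Gamma$ and the $n$ fibers through $Z$. So every case of Theorem \ref{base} occurs.
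\end{example}

\begin{example}[Many sections that generate nowhere]\label{ex:nowhere}
Let $\Pic(X)=\mathbb ZH$, let $m\geq1$, and write $A_j=\mathrm H^0(\OO_X(jH))$. The spherical object $G=T^{-1}_{\OO_X(-H)}(\OO_X(mH))$ fits into a triangle
$$A_{m+1}\otimes\OO_X(-H)[1]\longrightarrow G\longrightarrow\OO_X(mH).$$
Multiplication embeds $A_m$ in $\Hom(A_1,A_{m+1})$. Let $V$ be the quotient. The triangle shows that $\mathrm{RHom}(G,\OO_X)=V^*[-1]$. So $E=T^{-1}(G)$ has $\mathrm R\Gamma(E)=V$, and there is an exact sequence
$$0\to\mathcal H^{-1}(E)\to A_{m+1}\otimes\OO_X(-H)\to V\otimes\OO_X\to\mathcal H^0(E)\to\OO_X(mH)\to0 .$$
At a point $x$, the map to $V$ sends $g\in A_{m+1}$ to the class of $\ell\mapsto\ell(x)g$. This homomorphism has rank at most one, while multiplication by a non-zero element of $A_m$ is injective. So the map to $V$ is injective on every fiber, and $E$ is a spherical vector bundle. It is stable, because the Picard rank is one \cite[Proposition 3.14]{Muk87}. We have
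$$\mathrm h^1(E)=\mathrm h^2(E)=0,\qquad\mathrm h^0(E)-r=\dim A_{m+1}-1,\qquad Q_E=\OO_X(mH).$$
The middle number is arbitrarily large. For $H^2=2$ and $m=1$ we get $v=(10,7H,5)$: the fifteen sections generate a subbundle of rank nine.
\end{example}

\begin{example}[A hyperelliptic bundle with very ample determinant]
Let $\pi:X\to\PP^2$ be a double plane and $E=\pi^*T_{\PP^2}$. This is a globally generated spherical bundle with $v=(2,3H,5)$. Since $\mathrm H^0(T_{\PP^2}(-3))=0$, all of its sections come from $\PP^2$. So $E$ is in case (2) of Theorem \ref{SD}, although $\det E$ is very ample.
\end{example}

\begin{example}[Birational but not an embedding]\label{ex:nodes}
Let $\Pic(X)=\mathbb ZH$ with $H^2=2g-2$ and $g\geq6$, and let $v=(2,H,2)$. By \cite{CNY21}, the general $E\in M_H(v)$ is a globally generated bundle with four sections. The class of $X$ in $\Gr(2,4)$ has bidegree $(g-1,g-1)$. If $\varphi_E$ were an embedding with normal bundle $N$, we would have
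$$2(g-1)^2=c_2(N)=7H^2-24,$$
which forces $g=4$ or $g=5$. So $\varphi_E$ is birational by Theorem \ref{birational}, but it is not an embedding.
\end{example}

\end{document}
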